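\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{notation}{Notation}

\newcommand{\inj}{\rightarrowtail}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\tor}{{\mathbf{t}}}
\newcommand{\fre}{{\mathbf{f}}}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\EExt}{\mathcal{E}\mathit{xt}}
\newcommand{\HHom}{\mathcal{H}\mathit{om}}
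\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Complete quotients via elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Shao proved that an iterated blowup of the Quot scheme of the projective line parametrizes complete quotients. We give a short proof, valid in every characteristic, by reducing each step to the blowup of the zero section of a vector bundle. The same induction reproves that the resulting variety is smooth with normal crossing boundary.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed, of arbitrary characteristic.

Let $V$ be a vector space of dimension $n$, and let $0<k<n$ and $d\geq 0$. Denote by $Q_d$ the Quot scheme of quotients $V_{\PP^1}\surj X$ of rank $n-k$ and degree $d$ of the trivial bundle $V_{\PP^1}=V\otimes\cO_{\PP^1}$. It is a smooth projective variety \cite{Str87}. Its open subset $\mathring Q_d$ of locally free quotients is the space of maps of degree $d$ from $\PP^1$ to the Grassmannian $\Gr(k,V)$. The complement is filtered by closed subschemes
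\[
\varnothing=Z_{d,-1}\subset Z_{d,0}\subset\cdots\subset Z_{d,d-1},
\]
where $Z_{d,r}$ is the locus on which the torsion of $X$ has length at least $d-r$. Its determinantal scheme structure is recalled in Section \ref{sec-torsion}.

Put $Q_d^{-1}=Q_d$. For $0\leq r\leq d-1$, let $Q_d^r$ be the blowup of $Q_d^{r-1}$ along the proper transform of $Z_{d,r}$. We write $D_r$ for the exceptional divisor, and also for its preimage in each later blowup. Set $\widetilde Q_d=Q_d^{d-1}$.

\begin{thm}[\cite{HLS11,Shao}]\label{snc}
The centers of these blowups are smooth, $\widetilde Q_d$ is a smooth projective variety, and $\widetilde Q_d\setminus\mathring Q_d=D_0\cup\dots\cup D_{d-1}$ is a simple normal crossing divisor.
\end{thm}

This is due to Hu, Lin and Shao for $k=1$, and to Shao in general. Hu and Shao \cite{HS14} then found the objects that $\widetilde Q_d$ parametrizes. Our aim is a simpler proof of their result.

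For a coherent sheaf $X$ on a smooth curve, write $X^\tor$ for its torsion and $X^\fre$ for the vector bundle $X/X^\tor$. A non-split extension $F\inj X\surj T$ spans a line in $\Ext^1(T,F)$, denoted by $[F\inj X\surj T]$.

\begin{defn}[cf.\ \cite{HS14}]\label{def-cq}
Let $-1\leq r\leq d-1$. An $r$-complete quotient is a sequence
\[
\bigl([V_{\PP^1}\surj X_1],\ [X_1^\fre\inj X_2\surj X_1^\tor],\ \dots,\ [X_m^\fre\inj X_{m+1}\surj X_m^\tor]\bigr),\qquad m\geq 0,
\]
consisting of a point of $Q_d$ and $m$ non-split extensions, in which $X_{m+1}$ is the first sheaf whose torsion has length less than $d-r$. Its type is the subset $\{d-\deg X_i^\tor\mid 1\leq i\leq m\}$ of $\{0,\dots,r\}$. When $r=d-1$, so that $X_{m+1}$ is the first locally free sheaf, it is called a complete quotient.
\end{defn}

The variety $Q_d^r$ is the disjoint union of the locally closed subschemes
\[
E^r_\sigma=\bigcap_{i\in\sigma}D_i\setminus\bigcup_{i\notin\sigma}D_i,\qquad \sigma\subset\{0,\dots,r\}.
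\]
The following statement contains Theorem 1.3, Proposition 6.4 and Corollary 6.5 of \cite{HS14}, where the characteristic is zero.

\begin{thm}\label{main}
The variety $\widetilde Q_d$ parametrizes the complete quotients of $V_{\PP^1}$ of degree $d$ and rank $n-k$. More precisely, for all $r$ and $\sigma$, the stratum $E^r_\sigma$ of $Q_d^r$ is a fine moduli space of $r$-complete quotients of type $\sigma$. The projection to $Q_d$ sends a sequence to its first entry.
\end{thm}

Families of such objects are defined in \S\ref{sec-families}.

The proof rests on one observation. Locally in the smooth topology, a family of sheaves with torsion of length at most $\ell$ is an extension of a torsion family of length $\ell$ by a vector bundle. The locus of maximal torsion is then the zero scheme of the extension class $e$. On the blowup of this locus we have $e=ue'$, where $u$ is an equation of the exceptional divisor, and $e'$ defines a family with torsion of length at most $\ell-1$. If the old family is versal, then so is the new one, and we can repeat.

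The argument of \cite{HS14} builds a tower of auxiliary schemes for each stratum, computes normal bundles in these towers, and compares the towers with the blowups through the results of \cite{Shao}. Those results depend in turn on complete collineations \cite{Vai84}. None of these steps is needed here, and Theorem \ref{snc} is proved along the way. Besides basic facts on base change, descent and blowups, we use two standard smoothness statements, (A) and (B) below.

Several ideas are borrowed. The bundle of relative extensions, and the use of the connecting homomorphism to detect torsion, appear in Sections 2 and 3 of \cite{HS14}. Elementary modifications of families go back at least to Langton \cite{Lan75}, and Bertram \cite{Ber92} alternated them with blowups of a space of extensions of line bundles. Stacks of extensions, and the stratification of the stack of sheaves by torsion length, are familiar tools; see \cite{Hof10,Hei12}.

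\section{The stack of extensions}

In Sections 2--4, $C$ is a smooth connected projective curve, and $p,\ell\geq 1$ are integers. Schemes are of finite type over $\Bbbk$, and points are closed.

\begin{notation}
Let $S$ be a scheme and $\pi:C\times S\to S$ the projection.
\begin{enumerate}
\item A family over $S$ is a coherent sheaf $\cX$ on $C\times S$, flat over $S$. Its base change along $R\to S$ is $\cX_R$, and $\cX^\e:=\EExt^1(\cX,\cO_{C\times S})$.
\item A pair $(\cT,\cF)$ over $S$ consists of a family $\cT$ of torsion sheaves of length $\ell$ and a vector bundle $\cF$ of rank $p$ on $C\times S$.
\item Line bundles on $S$ are pulled back to $C\times S$ without change of notation. Projective bundles parametrize lines.
\end{enumerate}
\end{notation}

\subsection{The bundle of extensions}\label{sec-ext}

Every family $\cX$ has a resolution $0\to\cP_1\to\cP_0\to\cX\to0$ by vector bundles, which stays exact after base change. Hence $\cX^\e=\Coker(\cP_0^\vee\to\cP_1^\vee)$ commutes with base change. Its fiber over $s\in S$ has the same length as $\cX_s^\tor$. Thus its support is finite over $S$, and $\pi_*\cX^\e$ also commutes with base change.

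Let $(\cT,\cF)$ be a pair. For a resolution of $\cT$, the map $\cP_0^\vee\to\cP_1^\vee$ is injective on each fiber of $\pi$, so it is injective with $S$-flat cokernel. Therefore
\begin{equation}\label{nohom}
\HHom(\cT,\cF)=0,
\end{equation}
and
\[
N(\cT,\cF):=\pi_*\EExt^1(\cT,\cF)=\pi_*(\cT^\e\otimes\cF)
\]
is a vector bundle of rank $p\ell$ on $S$, compatible with base change. By \eqref{nohom} and the local-to-global spectral sequence, its sections classify the extensions
\begin{equation}\label{ext}
0\to\cF\to\cX\to\cT\to0,
\end{equation}
and these extensions have no nontrivial automorphisms.

A section of $\PP(N(\cT,\cF))$ is given by a line bundle $L$ on $S$ and a nowhere vanishing section of $N(\cT,\cF)\otimes L=N(\cT,\cF\otimes L)$. Equivalently, it is given by $L$ and an extension
\begin{equation}\label{pext}
0\to\cF\otimes L\to\cY\to\cT\to0
\end{equation}
that is \emph{nowhere split}, meaning non-split on every fiber. These data are determined up to a unique isomorphism. The torsion of $\cY_s$ embeds in $\cT_s$, and this embedding would give a splitting if it were onto. So each $\cY_s$ has torsion of length less than $\ell$.

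\subsection{The middle term}

We use the following facts from deformation theory.

\begin{itemize}
\item[(A)] Coherent sheaves on $C$ of given rank and degree form a smooth algebraic stack over $\Bbbk$ (see \cite{Hof10}, Appendix A).
\item[(B)] The relative Quot scheme of a family $\cX$ over $S$ is smooth over $S$ at each point $[\cX_s\surj T]$ whose kernel $F$ satisfies $\Ext^1(F,T)=0$ (see \cite{Ser06}, \S4.4).
\end{itemize}

Let $\fC$ be the stack of coherent sheaves of rank $p$ on $C$, and let $\fB$ be the stack of pairs. Both are smooth by (A). By \S\ref{sec-ext}, the stack $\fE$ of extensions \eqref{ext} is a vector bundle of rank $p\ell$ over $\fB$, and $\PP(\fE)$ is the stack of nowhere split extensions \eqref{pext}. Taking middle terms defines morphisms
\[
\mu:\fE\to\fC,\qquad \bar\mu:\PP(\fE)\to\fC.
\]

\begin{lemma}\label{smooth}
The morphisms $\mu$ and $\bar\mu$ are smooth. If $S\to\fC$ classifies a family $\cX$ whose fibers have torsion of length at most $\ell$, then $S\times_\fC\fE\to S$ is a smooth surjection of schemes.
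\end{lemma}

\begin{proof}
For any family $\cX$ of rank $p$, the product $S\times_\fC\fE$ is the open subscheme of the relative Quot scheme consisting of quotients $\cX_s\surj T$ of length $\ell$ with locally free kernel $F$. Since $\Ext^1(F,T)=H^1(C,F^\vee\otimes T)=0$, it is smooth over $S$ by (B).

If $\deg\cX_s^\tor\leq\ell$, write $\cX_s\simeq\cX_s^\tor\oplus\cX_s^\fre$. Any subsheaf $F\subset\cX_s^\fre$ of colength $\ell-\deg\cX_s^\tor$ then gives a point over $s$.

Finally, let $\fE^\circ\subset\fE$ be the complement of the zero section. The composite of the smooth surjection $\fE^\circ\to\PP(\fE)$ with $\bar\mu$ is the restriction of $\mu$. Hence $\bar\mu$ is smooth.
\end{proof}

\section{The locus of maximal torsion}\label{sec-torsion}

For a family $\cX$ over $S$, let $Z_\ell(\cX)\subset S$ be the closed subscheme defined by the Fitting ideal $\Fitt_{\ell-1}(\pi_*\cX^\e)$. It commutes with base change, and its points are the $s$ with $\deg\cX_s^\tor\geq\ell$.

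For the universal quotient $\cX$ over $Q_d$ we have
\begin{equation}\label{Zdr}
Z_{d,r}=Z_{d-r}(\cX).
\end{equation}
This restates the definition in Section 3 of \cite{Shao}. There $Z_{d,r}$ is cut out by the minors of size $k(j+1)+r+1$ of $\pi_*(V^\vee\otimes\cO(j))\to\pi_*(\cK^\vee(j))$, where $\cK$ is the universal kernel and $j\gg0$. The target has rank $k(j+1)+d$. The cokernel is $\pi_*(\cX^\e(j))$, which is locally isomorphic to $\pi_*\cX^\e$ because $\cX^\e$ has finite support over $Q_d$.

\begin{lemma}\label{zero}
If $\cX$ is the middle term of an extension \eqref{ext} with class $e\in H^0(S,N(\cT,\cF))$, then $Z_\ell(\cX)$ is the zero scheme of $e$.
\end{lemma}

\begin{proof}
Both subschemes commute with base change, so it suffices to show that $Z_\ell(\cX)=S$ if and only if $e=0$. Dualizing \eqref{ext} gives an exact sequence
\[
\cF^\vee\xrightarrow{\ \delta\ }\cT^\e\to\cX^\e\to0,
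\]
where $\delta$ is, up to sign, the section $e$ of $\cT^\e\otimes\cF$. On sheaves whose support is finite over $S$, the functor $\pi_*$ is exact and faithful. So $\pi_*\cX^\e$ is the quotient of the rank $\ell$ bundle $\pi_*\cT^\e$ by $\pi_*\Img\delta$. The ideal $\Fitt_{\ell-1}(\pi_*\cX^\e)$ is thus locally generated by the coordinates of the sections of $\pi_*\Img\delta$. It vanishes exactly when $\delta=0$.
\end{proof}

We say that a family $\cX$ of rank $p$ has \emph{constant torsion $\ell$} if there is an exact sequence
\[
0\to\cX^\tor\to\cX\to\cX^\fre\to0
\]
in which $(\cX^\tor,\cX^\fre)$ is a pair. By \eqref{nohom}, the subsheaf $\cX^\tor$ is then unique. By flatness, the sequence is compatible with base change.

\begin{cor}\label{constant}
Let $\cX$ be a family of rank $p$ over $S$ whose fibers have torsion of length at most $\ell$. A morphism $R\to S$ factors through $Z_\ell(\cX)$ if and only if $\cX_R$ has constant torsion $\ell$.
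\end{cor}

\begin{proof}
If $\cX_R$ has constant torsion $\ell$, then $\pi_*\cX_R^\e=\pi_*(\cX_R^\tor)^\e$ is locally free of rank $\ell$, so $Z_\ell(\cX_R)=R$. Conversely, suppose that $Z_\ell(\cX_R)=R$. By Lemma \ref{zero}, the tautological extension over the smooth cover $R\times_\fC\fE$ of $R$ splits. The required subsheaf therefore exists on this cover, and it descends by uniqueness.
\end{proof}

\section{The blowups: a single step}

Call a family of rank $p$ over $S$ \emph{versal} if its classifying morphism $S\to\fC$ is smooth. In this case $S$ is smooth, by (A).

Let $\cX$ be a versal family over $S$ whose fibers have torsion of length at most $\ell$. Put $Z=Z_\ell(\cX)$, and let $b:S'\to S$ be the blowup along $Z$, with exceptional divisor $D$. By Corollary \ref{constant}, $\cX_Z$ and $\cX_D$ have constant torsion $\ell$. Define the \emph{elementary modification}
\[
\cX':=\Ker\bigl(\cX_{S'}\to\cX_D\to\cX_D^\fre\bigr).
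\]
It agrees with $\cX$ over $S'\setminus D=S\setminus Z$. The inclusions $\cX'(-D)\subset\cX_{S'}(-D)\subset\cX'$ give an exact sequence
\begin{equation}\label{flip}
0\to\cX_D^\fre(-D)\to\cX'_D\to\cX_D^\tor\to0.
\end{equation}
In statements about codimension, we allow the subscheme to be empty.

\begin{prop}\label{step}
In this situation the following hold.
\begin{enumerate}
\item $Z$ is smooth of pure codimension $p\ell$ in $S$.
\item $\cX'$ is a family over $S'$. The extension \eqref{flip} is nowhere split and defines an isomorphism of $Z$-schemes
\[
D\xrightarrow{\ \sim\ }\PP\bigl(N(\cX_Z^\tor,\cX_Z^\fre)\bigr).
\]
In particular, all fibers of $\cX'$ have torsion of length less than $\ell$.
\item Let $Y\subset S$ be a closed subscheme over which $\cX$ is versal, and put $Y'=Y\times_SS'$. Then $D\cap Y'$ is a Cartier divisor on $Y'$, and $\cX'$ is versal over both $Y'$ and $D\cap Y'$.
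\end{enumerate}
\end{prop}

\begin{proof}
All the constructions commute with smooth base change on $S$, and all the assertions can be checked on a smooth cover. By Lemma \ref{smooth}, we may replace $S$ by $S\times_\fC\fE$ and $Y$ by $Y\times_\fC\fE$. Now $\cX$ is the middle term of an extension \eqref{ext}, with class $e$. By versality, the morphisms $S\to\fE$ and $Y\to\fE$ are smooth.

(1) By Lemma \ref{zero}, $Z$ is the preimage of the zero section $\fB\subset\fE$. Hence it is smooth of codimension $p\ell$.

(2) The blowup $\widetilde\fE$ of the vector bundle $\fE$ along its zero section is the total space of $\cO(-1)$ over $\PP(\fE)$. The exceptional divisor is the zero section of this line bundle. Since $S\to\fE$ is flat,
\begin{equation}\label{model}
S'=S\times_\fE\widetilde\fE,\qquad D=Z\times_\fB\PP(\fE)=\PP(N(\cT_Z,\cF_Z)).
\end{equation}
The components of $e$ generate the ideal of $D$ on $S'$. So $e=ue'$, where $u:\cO_{S'}(-D)\to\cO_{S'}$ is the inclusion and $e'$ is a nowhere vanishing section of $N(\cT_{S'},\cF_{S'}(-D))$. This section defines the projection $q:S'\to\widetilde\fE\to\PP(\fE)$.

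Let $\cY$ be the middle term of the extension with class $e'$. The equation $e=ue'$ gives a commutative diagram with exact rows
\[
\xymatrix@R=1.4pc@C=1.4pc{
0\ar[r]&\cF_{S'}(-D)\ar[r]\ar[d]_{u}&\cY\ar[r]\ar[d]&\cT_{S'}\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\cF_{S'}\ar[r]&\cX_{S'}\ar[r]&\cT_{S'}\ar[r]&0.
}
\]
By the Snake Lemma, $\cY\to\cX_{S'}$ is injective with cokernel $\cF_D$, and the resulting map $\cX_D\to\cF_D$ splits the lower row over $D$. On the other hand, $e$ vanishes on $Z$, so $\cX_Z=\cT_Z\oplus\cF_Z$. This identifies $\cX_Z^\tor$ with $\cT_Z$ and $\cX_Z^\fre$ with $\cF_Z$. Splittings are unique by \eqref{nohom}, so our map $\cX_D\to\cF_D$ is the quotient $\cX_D\to\cX_D^\fre$. We conclude that
\[
\cX'=\cY,
\]
and that \eqref{flip} is the restriction of the upper row to $D$. Thus $\cX'$ is flat, \eqref{flip} is nowhere split, and the morphism it defines is the identification of $D$ in \eqref{model}. The bound on the torsion follows from \S\ref{sec-ext} over $D$, and from the definition of $Z$ elsewhere.

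(3) The scheme $Y'=Y\times_\fE\widetilde\fE$ is smooth over the line bundle $\widetilde\fE$, and $D\cap Y'$ is the preimage of its zero section. So $D\cap Y'$ is a Cartier divisor on $Y'$, and the restrictions of $q$ to $Y'$ and to $D\cap Y'$ are smooth. Now $\cX'=\cY$ is classified by $\bar\mu\circ q$, and $\bar\mu$ is smooth by Lemma \ref{smooth}.
\end{proof}

\section{The modular interpretation}

From now on, $C=\PP^1$ and $p=n-k$.

\subsection{The successive modifications}

Let $\cX^{(-1)}$ be the universal quotient over $Q_d$.

\begin{lemma}\label{start}
The family $\cX^{(-1)}$ is versal, and its fibers have torsion of length at most $d$.
\end{lemma}

\begin{proof}
A quotient $X$ of $V_{\PP^1}$ has $\deg X^\fre\geq0$, which gives the bound. It also has $H^1(X)=0$. Let $\cX$ be any family of rank $p$ over a scheme $R$, and let $R^\circ\subset R$ be the open set where the fibers have degree $d$ and vanishing $H^1$. On $R^\circ$, the sheaf $\pi_*\cX$ is locally free and commutes with base change. The product $R\times_\fC Q_d$ is the open subscheme of the vector bundle $V^\vee\otimes\pi_*\cX$ over $R^\circ$ consisting of the surjective maps $V_{\PP^1}\to\cX_s$. It is therefore smooth over $R$.
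\end{proof}

For $\sigma\subset\{0,\dots,r\}$, let $D_\sigma\subset Q_d^r$ be the scheme-theoretic intersection of the $D_i$ with $i\in\sigma$. In particular $D_\varnothing=Q_d^r$.

\begin{prop}\label{tower}
There are families $\cX^{(r)}$ over $Q_d^r$, for $-1\leq r\leq d-1$, with the following properties.
\begin{enumerate}
\item For $r\geq0$, the center of $Q_d^r\to Q_d^{r-1}$ is $Z_{d-r}(\cX^{(r-1)})$, and $\cX^{(r)}$ is the elementary modification of $\cX^{(r-1)}$.
\item The fibers of $\cX^{(r)}$ have torsion of length less than $d-r$.
\item The open set $Q_d^r\setminus\bigcup_{i\leq r}D_i$ maps isomorphically onto $Q_d\setminus Z_{d,r}$, and over it $\cX^{(r)}=\cX^{(-1)}$.
\item Each $D_\sigma$ has pure codimension $|\sigma|$, and $\cX^{(r)}$ is versal over it.
\end{enumerate}
\end{prop}

\begin{proof}
The case $r=-1$ is Lemma \ref{start}. Assume the statement for $r-1$, and put
\[
S=Q_d^{r-1},\quad \cX=\cX^{(r-1)},\quad \ell=d-r,\quad Z=Z_\ell(\cX),\quad U=S\setminus\bigcup_{i<r}D_i.
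\]
The proper transform of $Z_{d,r}$ in $S$ is the scheme-theoretic closure of $Z_{d,r}\cap U$. By (3) and \eqref{Zdr}, we have $Z_{d,r}\cap U=Z\cap U$ as schemes.

Apply Proposition \ref{step} (1) to $\cX$ and to each $\cX_{D_i}$. It shows that $Z$ is smooth of pure codimension $p\ell$ in $S$, while $Z\cap D_i=Z_\ell(\cX_{D_i})$ has codimension $p\ell+1$ in $S$. So $Z$ is reduced and $Z\cap U$ is dense in it. Hence $Z$ is the proper transform of $Z_{d,r}$.

Thus $Q_d^r=S'$, and we set $\cX^{(r)}=\cX'$. Properties (1) and (3) hold by construction, and (2) is part of Proposition \ref{step} (2). For (4), apply Proposition \ref{step} (3) to $Y=D_\tau\subset S$, where $\tau\subset\{0,\dots,r-1\}$. The new intersections $D_\tau$ and $D_{\tau\cup\{r\}}$ are $Y'$ and $D_r\cap Y'$, and $\cX^{(r)}$ is versal over both. Their codimensions are as stated, because $D_r\cap Y'$ is a Cartier divisor on $Y'$ with complement $Y\setminus Z$.
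\end{proof}

The last step also shows that the preimage of each $D_i$ is its proper transform. So the strata $E^r_\sigma$ are the ones considered in \cite{HS14}.

\begin{proof}[Proof of Theorem \ref{snc}]
The centers are smooth of positive codimension, by Propositions \ref{tower} (1) and \ref{step} (1). Hence $\widetilde Q_d$ is a smooth projective variety. By Proposition \ref{tower} (3), its boundary is the union of the $D_i$. By (4), each $D_\sigma$ is smooth of codimension $|\sigma|$.
\end{proof}

\subsection{Families of complete quotients}\label{sec-families}

\begin{defn}
Let $\sigma=\{r_1<\dots<r_m\}\subset\{0,\dots,r\}$. A family of $r$-complete quotients of type $\sigma$ over $R$ consists of an $R$-point $V_{\PP^1\times R}\surj\cX_1$ of $Q_d$, line bundles $L_1,\dots,L_m$ on $R$, and nowhere split extensions
\[
0\to\cX_i^\fre\otimes L_i\to\cX_{i+1}\to\cX_i^\tor\to0,\qquad 1\leq i\leq m.
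\]
Here $\cX_i$ is required to have constant torsion $d-r_i$ for $i\leq m$, and the fibers of $\cX_{m+1}$ to have torsion of length less than $d-r$.
\end{defn}

An isomorphism of two families is a collection of isomorphisms of the $\cX_i$ and the $L_i$ commuting with all the given maps. By \S\ref{sec-ext}, it is unique if it exists. Over $\Spec\Bbbk$, an automorphism of $L_i$ rescales the $i$-th extension class. The isomorphism classes over $\Spec\Bbbk$ are therefore the objects of type $\sigma$ in Definition \ref{def-cq}.

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction on $r$ that $E^r_\sigma$ represents the functor of isomorphism classes of these families, and that the last sheaf of the universal family is the restriction of $\cX^{(r)}$. For $r=-1$ this is the universal property of $Q_d$, together with the bound in Lemma \ref{start}.

Let $r\geq0$ and $\tau\subset\{0,\dots,r-1\}$. Put $E=E^{r-1}_\tau$, $\cX=\cX^{(r-1)}$ and $Z=Z_{d-r}(\cX)$. By Proposition \ref{tower} (1), the two strata of $Q_d^r$ lying over $E$ are
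\[
E^r_\tau=E\setminus Z,\qquad E^r_{\tau\cup\{r\}}=D_r\times_Z(E\cap Z).
\]

The first is the open subscheme of $E$ where the last sheaf has torsion of length less than $d-r$. It therefore represents the $r$-complete families of type $\tau$, and over it $\cX^{(r)}=\cX$.

An $r$-complete family of type $\tau\cup\{r\}$ over $R$ amounts to two pieces of data:
\begin{itemize}
\item an $(r-1)$-complete family of type $\tau$ whose last sheaf has constant torsion $d-r$;
\item one further line bundle and nowhere split extension.
\end{itemize}
By induction and Corollary \ref{constant}, the former is a morphism $R\to E\cap Z$. By \S\ref{sec-ext}, the latter is a lift of $R\to Z$ to $\PP(N(\cX_Z^\tor,\cX_Z^\fre))$. Proposition \ref{step} (2) identifies this projective bundle with $D_r$, and the middle term of its universal extension with the restriction of $\cX^{(r)}$. So these families are represented by $E^r_{\tau\cup\{r\}}$, with the required last sheaf. This completes the induction.

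In both cases the map to $Q_d^{r-1}$ preserves the first entry of the sequence. Taking $r=d-1$ and all types $\sigma$, we obtain the bijection between the points of $\widetilde Q_d$ and the complete quotients.
\end{proof}

\end{document}
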